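# Radio and X-ray bounds from SN 1987A on axion-like particles coupled with nucleons and electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion-like particles (ALPs) produced through their nucleon coupling in a supernova (SN) core can decay into electron-positron pairs in the wind of the progenitor. We point out that a very weak magnetic field retains these pairs. They then upscatter the SN light into X-rays, and emit synchrotron radiation once the blast wave overtakes them. We compute both signals analytically for SN 1987A. The early X-ray non-detection allows about $2\times10^{33}$ decays per centimetre of radius. The prompt radio burst, in its standard interpretation, lowers this to $2\times10^{32}$. For $3\lesssim m_a/{\rm MeV}\le30$ and decay lengths above a few $10^{16}$ cm, this gives $g_{ap}g_{ae}\lesssim4\times10^{-27}\,(30\ {\rm MeV}/m_a)$. The allowed ALP yield is up to 4000 times below the Galactic 511 keV limit, and up to about 100 times below the limit implied by circumstellar heating in SN 2023ixf.

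## I. Introduction

A core-collapse SN is hot enough to emit particles with masses of tens of MeV [1]. If they decay visibly outside the star, they can be constrained far below the energy-loss bound. For decays into $e^+e^-$, two kinds of argument are in use.

The *first* relies on the positrons accumulated in the Galaxy [2,3]. Calore et al. [4] applied it to ALPs with couplings $g_{ap}$ to protons and $g_{ae}$ to electrons. From the morphology of the 511 keV line they obtained $N_{\rm pos}\lesssim1.6\times10^{52}$ positrons per SN, which corresponds to $g_{ap}\lesssim5\times10^{-12}$. Later work refined the source distribution and the transport [5,6], and found stronger limits from in-flight annihilation [7]. A recent line analysis gives $2.0\times10^{52}$ positrons per progenitor, and shows that pre-SN emission dominates for masses below a few MeV [8].

The *second* relies on individual SNe. Its signals include gamma rays from $a\to e^+e^-\gamma$ [9] and positron annihilation near the star [10,11]. Cheng et al. [12] recently showed that decays in the dense shell around SN 2023ixf would have powered an optical precursor. Their result concerns dark photons. Translated to ALPs, it is the strongest earlier constraint we know of for decay lengths up to about $10^{18}$ cm.

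Here we consider pairs born at $10^{15}$–$10^{16}$ cm. The gas there is too thin to stop them by collisions, but its magnetic field keeps them in place. The SN therefore expands into a cloud of leptons with Lorentz factors $\gamma\sim100$, just the energies responsible for the radio and inverse Compton emission of young SNe. SN 1987A was exceptionally faint in both bands.

The radiation physics is standard [13,14], and the loading of an ambient medium with pairs is familiar from gamma-ray bursts [15]. Inverse Compton emission by decay products spread through the Galaxy was studied in Ref. [6]. To our knowledge, the emission of pairs held in the progenitor wind has not been used to constrain new particles.

In Sec. II we derive the pair spectrum and discuss confinement. In Sec. III we obtain the bounds and compare them with earlier ones. We conclude in Sec. IV, and the Appendix quantifies the uncertainties. Our observational inputs are rounded values based on the literature. We do not reanalyse data or assign confidence levels.

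## II. Pairs from supernova ALPs: production and confinement

### A. ALP emission and decay

To compare like with like, we adopt the bremsstrahlung spectrum of Ref. [4]. It refers to an $18\,M_\odot$ progenitor, $g_{an}=0$ and $m_a\le30$ MeV:

$$
\frac{dN}{dE}=C\left(\frac{g_{ap}}{10^{-9}}\right)^2\left(\frac{E}{E_0}\right)^{2.2}e^{-E/T_*}. \tag{1}
$$

Here $C=9.08\times10^{55}\,{\rm MeV^{-1}}$, $E_0=103.2$ MeV and $T_*=E_0/3.2=32.25$ MeV. The total yield is $N=5.5\times10^{56}(g_{ap}/10^{-9})^2$. Production through $g_{ae}$ would only add to the signal.

We neglect $m_e$ in the decay kinematics, which is adequate for $m_a\gtrsim3$ MeV. An ALP of momentum $p$ then has decay length $l=l_0\,p/E_0$, where

$$
l_0=\frac{8\pi E_0}{g_{ae}^2m_a^2}=5.7\times10^{15}\,{\rm cm}\left(\frac{10^{-13}}{g_{ae}}\right)^2\left(\frac{30\ {\rm MeV}}{m_a}\right)^2. \tag{2}
$$

The quantity we constrain is the number of decays per unit radius at $r\ll l_0$, defined in the relativistic limit:

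$$
\Lambda\equiv\int dE\,\frac{dN}{dE}\frac{E_0}{l_0E}=\frac{3.2}{2.2}\frac{N}{l_0}
=1.4\times10^{33}\,{\rm cm^{-1}}\left(\frac{g_{ap}g_{ae}}{10^{-26}}\,\frac{m_a}{30\ {\rm MeV}}\right)^2. \tag{3}
$$

The mean energy per decay is $\bar E=2.2\,T_*=1.14\times10^{-4}$ erg.

### B. The injected pair spectrum

Each decay gives two leptons with energies uniform between $(E-p)/2$ and $(E+p)/2$. A lepton of energy $E_e$ thus requires $E\ge E_e+m_a^2/4E_e$. Define $\gamma_*=T_*/m_e=63.1$, $x=\gamma/\gamma_*$ and $\mu=m_a/T_*\le0.93$. The number of leptons per unit radius and Lorentz factor is

$$
q(\gamma)=\frac{2\Lambda}{\gamma_*}\,\frac{e^{-x-\mu^2/4x}}{\Gamma(2.2)}\int_0^\infty dz\,e^{-z}\,h\!\left(x+\frac{\mu^2}{4x}+z\right),\qquad h(y)=\frac{y^{2.2}}{y^2-\mu^2}. \tag{4}
$$

For $x\ge1$ we bound the integral in two ways. Since $h(y)\ge y^{0.2}$, it is at least $\int_0^\infty e^{-z}(1+z)^{0.2}dz=1.13$. Since $h$ has its minimum at $y^2=11\mu^2$, it is also at least $1.1\,(11\mu^2)^{0.1}$. The larger of these, multiplied by $e^{-\mu^2/4}$, exceeds 1.09 for every $\mu\le0.93$. As $\Gamma(2.2)=1.10$, we have to within 1%

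$$
q(\gamma)\ge\frac{2\Lambda}{\gamma_*}\,e^{-\gamma/\gamma_*}\qquad(\gamma\ge\gamma_*). \tag{5}
$$

The exponential remains an adequate lower estimate down to $\gamma_*/2$.

For finite $l_0$, the integrand acquires a factor $e^{-r/l}$. By Jensen's inequality its average is at least $e^{-r\langle1/l\rangle}$. The parents of leptons with $x\ge1$ have $\langle T_*/p\rangle\lesssim0.6$, so $\langle1/l\rangle\lesssim2/l_0$. We therefore include attenuation through the factor $e^{-2r/l_0}$.

### C. Confinement in the wind

The progenitor of SN 1987A was a blue supergiant of radius $R_*\simeq3\times10^{12}$ cm. Its fastest observed ejecta moved at about $3\times10^4$ km/s [16], and we take the shock speed to be $v_s=(3\text{–}4)\times10^4$ km/s. For the ionized wind we use $v_w=450$ km/s and $\dot M/v_w\simeq10^{11}$ g/cm [17]. At $r=4\times10^{15}$ cm the density is then about $300\ {\rm cm^{-3}}$, and collisional losses and annihilation are negligible.

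A pair must stay near its birth radius until the shock arrives, that is, for $\Delta t\lesssim r/v_s\le10\,r/c$. It could move in three ways.

*Along the field.* Rotation winds the field into a Parker spiral [18], with $B_r/B_\phi=r_\Omega/r$ and $r_\Omega\simeq R_*v_w/v_{\rm rot}$ away from the poles. Even free streaming at speed $c$ gives only $\Delta r/r\lesssim10\,r_\Omega/r$. This is about 0.1 for $v_{\rm rot}=30$ km/s. The actual drift is smaller, because the pairs are born moving almost perpendicular to the field.

*Across the field.* Diffusion at the Bohm rate gives $\Delta r^2\simeq2r_Lc\Delta t/3$, where $r_L=3\times10^5\,{\rm cm}\,({\rm G}/B)$ at 100 MeV. Hence $\Delta r/r<0.1$ for $B\gtrsim10^{-7}$ G. Since $B_\phi=B_*R_*^2/(r\,r_\Omega)$, a surface field $B_*$ of a few mG is enough.

*With the gas.* The field need not balance the pair pressure. It is frozen into the wind and passes the force on to the ions. The injected energy per unit wind mass is

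$$
\varepsilon=\frac{\Lambda\bar E}{\dot M/v_w}=1.1\times10^{18}\ {\rm erg/g}\;\frac{\Lambda}{10^{33}\,{\rm cm^{-1}}}. \tag{6}
$$

The deposited momentum gives the gas a speed of at most $\varepsilon/c$. The pressure $\rho\varepsilon/3\propto r^{-2}$ gives it an acceleration $2\varepsilon/3r$. After a time $u$ the displacement is

$$
\frac{\Delta r}{r}\lesssim\frac{\varepsilon u}{cr}+\frac{\varepsilon u^2}{3r^2}. \tag{7}
$$

This is below 0.1 everywhere ahead of the shock if $\Lambda\le1.7\times10^{33}\,{\rm cm^{-1}}$.

We therefore treat the pairs as an isotropic population at rest in the wind. We assume that plasma instabilities redirect them without removing much energy. Simulations of dilute relativistic pair beams, in a different setting, find losses of about 10% or less [19]. The Appendix considers a larger loss.

## III. Bounds from SN 1987A

In the light of a SN of luminosity $L$, a lepton at radius $r$ radiates on average a power $\sigma_T\gamma^2L/3\pi r^2$ [20]. It cools according to

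$$
\frac{d}{dt}\frac1\gamma=\frac{kL}{r^2},\qquad k=\frac{\sigma_T}{3\pi m_ec^2}=8.6\times10^{-20}\ {\rm cm^2/erg}. \tag{8}
$$

Between days 5 and 21, $L\simeq(2\text{–}2.5)\times10^{41}$ erg/s [21]. Allowing for the breakout flash and the early cooling phase [22], we take the energy radiated up to time $t$ to be

$$
E_{\rm rad}(t)=2\times10^{47}\,{\rm erg}+(2.5\times10^{41}\,{\rm erg/s})\,t. \tag{9}
$$

In each step we choose the values of $L$ and $v_s$ that give the smaller signal.

### A. X-rays from the unshocked wind

Let $u$ be the retarded time at which a seed photon left the SN. It meets unshocked gas at $r>Vu$, where $V=v_s/(1-v_s/c)\le4.6\times10^9$ cm/s. If it scatters through an angle $\Theta$, it is observed at $t=u+\zeta r/c$, with $\zeta=1-\cos\Theta$. At fixed $t$, the conditions $r>Vu$ and $u>0$ give

$$
\int_{Vt/(1+\zeta V/c)}^{ct/\zeta}\frac{dr}{r^2}=\frac1{Vt}, \tag{10}
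$$

independently of the angle. Using $\int q\gamma^2d\gamma\simeq4\gamma_*^2\Lambda$, we obtain

$$
L_X\gtrsim\phi\,\frac{\sigma_TL}{3\pi}\,\frac{4\gamma_*^2\Lambda}{Vt}, \tag{11}
$$

where $\phi$ is the fraction of the power that falls in the observed band.

We take $t=7$ d, $L=2\times10^{41}$ erg/s, a seed temperature $T\simeq0.6$ eV and the 6–28 keV band of *Ginga*. The power is distributed over the leptons as $x^2e^{-x}/2$. Assigning each photon the mean scattered energy, $3.6\gamma^2T$, selects $0.84<x<1.81$ and gives $\phi=0.22$. The power-weighted mean, $8.0\gamma^2T$, selects $0.56<x<1.21$ and gives $\phi=0.10$. We use the intermediate value 0.15. Averaged over radius, cooling changes the population in this range by less than about 20%. Thus

$$
L_X\gtrsim1.2\times10^{37}\ {\rm erg/s}\;\frac{\Lambda}{10^{33}\,{\rm cm^{-1}}}. \tag{12}
$$

*Ginga* monitored SN 1987A from day 2 and first detected it on day 131. The source it then followed had a luminosity of order $10^{37}$ erg/s [23]. We have no tabulated upper limit for the first week, so we adopt twice this luminosity and display the scaling:

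$$
\Lambda\lesssim1.7\times10^{33}\,{\rm cm^{-1}}\left(\frac{L_X^{\max}}{2\times10^{37}\,{\rm erg/s}}\right). \tag{13}
$$

A larger $\Lambda$ cannot evade this bound by blowing the wind away. In that case we count only the gas at $r>V_bu$, where $V_b$ makes Eq. (7) equal to 0.1. Once $V_b>V$, the signal is proportional to

$$
\frac{\varepsilon}{V_b}=\frac{0.1\,V_b}{V_b/c+1/3}. \tag{14}
$$

This grows with $V_b$, and hence with $\Lambda$. We may therefore treat the pairs as test particles from here on.

### B. Radio emission from the shocked wind

The prompt radio burst peaked at about 0.14 Jy at 843 MHz between days 3 and 4, and faded over the following weeks [24]. We evaluate the pair signal on day 21. We bound the decline by a $1/t$ law from the peak, which gives $F_\nu\le0.03$ Jy. At a distance $d=51.4$ kpc this means

$$
L_\nu\le9.5\times10^{22}\ {\rm erg\,s^{-1}Hz^{-1}}. \tag{15}
$$

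The optical depth is of order unity at the peak and falls at least as fast as $t^{-3}$. Absorption is therefore negligible on day 21.

*The magnetic field.* Chevalier [13] attributed the turnover of the burst to synchrotron self-absorption. For an electron spectral index of 3 and a filling factor of 0.5, his radius and field at the peak are

$$
\begin{aligned}
R_p&=8.8\times10^{15}\,{\rm cm}\ \eta^{-1/19}F_{\rm Jy}^{9/19}d_{\rm Mpc}^{18/19}\nu_5^{-1}=1.24\times10^{15}\,\eta^{-1/19}\ {\rm cm},\\
B_p&=0.58\,{\rm G}\ \eta^{-4/19}F_{\rm Jy}^{-2/19}d_{\rm Mpc}^{-4/19}\nu_5=0.225\,\eta^{-4/19}\ {\rm G}.
\end{aligned} \tag{16}
$$

Here $\nu_5=\nu/5$ GHz, and $\eta$ is the ratio of electron to magnetic energy. With a peak time $t_p=3.5$ d and the usual scaling $B\propto1/t$,

$$
v_s=4.1\times10^4\,\eta^{-1/19}\ {\rm km/s},\qquad B(21\,{\rm d})=37\,\eta^{-4/19}\ {\rm mG}. \tag{17}
$$

We do not assume equipartition, since two conditions limit $\eta$.

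1. The shock cannot be slower than the fastest ejecta. This gives $\eta\lesssim400$.
2. The electron energy density, $\eta B_p^2/8\pi=2.0\times10^{-3}\eta^{11/19}\,{\rm erg/cm^3}$, cannot exceed the post-shock value $9\rho v_s^2/8\simeq0.1\ {\rm erg/cm^3}$. This gives $\eta\lesssim800$.

Both place the smallest admissible field near 10 mG. Our fiducial choice is this least favourable case: $B=10$ mG and $v_s=3\times10^4$ km/s. The shock radius on day 21 is then $R=5.4\times10^{15}$ cm. As in the standard model of radio SNe, we take the field to fill the shocked wind.

*The history of a lepton.* Consider a lepton born at $r=\xi R$ with Lorentz factor $\gamma_0$. It cools in place until the time $\xi t$. The shock then compresses the gas by a factor of 4, which multiplies $\gamma$ by $4^{1/3}$. We ignore any further acceleration.

The shell pressure subsequently falls as $t^{-2}$. The density of a fluid element thus falls as $t^{-6/5}$, and $\gamma$ as $t^{-2/5}$. The net adiabatic factor is

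$$
s=4^{1/3}\xi^{2/5}. \tag{18}
$$

With adiabatic changes included, Eq. (8) becomes $d(s/\gamma)/dt=s\,kL/r^2$. Synchrotron losses are negligible. Downstream we have $s\le4^{1/3}$, and the gas stays outside about 0.8 of the shock radius [25]. Integrating over both stages gives

$$
\frac s\gamma\le\frac1{\gamma_0}+w,\qquad
w=\frac{kE_{\rm rad}(\xi t)}{\xi^2R^2}+\frac{4^{1/3}kLt}{0.64\,R^2}\left(\frac1\xi-1\right). \tag{19}
$$

Numerically,

$$
w=2.96\times10^{-4}\,\frac{2+4.5\,\xi}{\xi^2}+3.3\times10^{-3}\left(\frac1\xi-1\right). \tag{20}
$$

A lepton therefore ends above $\gamma$ if it started above $\gamma_{\rm th}=(s/\gamma-w)^{-1}$. By Eq. (5), the number of such leptons per unit birth radius is at least $2\Lambda S$, where

$$
S(\gamma,\xi)=\exp\left[-\max(\gamma_{\rm th},\gamma_*)/\gamma_*\right], \tag{21}
$$

and $S=0$ if $s/\gamma\le w$. Table I lists the values needed for the fiducial field.

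| $\xi$ | $s$ | $10^3w$ | $S(100,\xi)$ | $S(142,\xi)$ |
|---|---|---|---|---|
| 0.9 | 1.522 | 2.58 | 0.285 | 0.144 |
| 0.8 | 1.452 | 3.42 | 0.239 | 0.098 |
| 0.7 | 1.376 | 4.52 | 0.179 | 0.047 |
| 0.6 | 1.294 | 6.06 | 0.099 | 0.006 |
| 0.5 | 1.203 | 8.33 | 0.013 | 0 |

*Table I. Adiabatic factor, cooling parameter and surviving fractions on day 21.*

Since $S$ increases with $\xi$, the sum $\bar S=0.1\sum_\xi S$ over these five rows is a lower bound on $\int_0^1S\,d\xi$. We find

$$
\bar S=0.184,\ 0.152,\ 0.081,\ 0.029,\ 0.006\quad\text{for}\quad\gamma=50,\ 71,\ 100,\ 142,\ 200. \tag{22}
$$

*The luminosity.* Averaged over field directions, one lepton emits

$$
P_\nu=\frac{\sqrt3e^3B}{m_ec^2}\,G(X),\qquad X=\frac{\gamma_1^2}{\gamma^2},\qquad\gamma_1=142\left(\frac{10\ {\rm mG}}{B}\right)^{1/2} \tag{23}
$$

at 843 MHz. The prefactor is $2.34\times10^{-22}(B/{\rm G})\ {\rm erg\,s^{-1}Hz^{-1}}$. To better than 1% [26],

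$$
G(X)=\frac{1.808X^{1/3}}{\sqrt{1+3.4X^{2/3}}}\;\frac{1+2.21X^{2/3}+0.347X^{4/3}}{1+1.353X^{2/3}+0.217X^{4/3}}\;e^{-X}. \tag{24}
$$

This function has a single maximum, with $G(0.02)=0.455$, $G(1)=0.439$ and $G(2)=0.178$. Hence $G\ge0.43$ for $\gamma_1\le\gamma\le7\gamma_1$, and $G\ge0.17$ for $\gamma_1/\sqrt2\le\gamma\le\gamma_1$. The population above $7\gamma_1$ is negligible. Summing over the shell,

$$
L_\nu\ge2\Lambda R\,\frac{\sqrt3e^3B}{m_ec^2}\,\bar G,\qquad\bar G=0.17\,\bar S(\gamma_1/\sqrt2)+0.26\,\bar S(\gamma_1). \tag{25}
$$

We compare this with Eq. (15), subtracting nothing for the ordinary emission of the shock. Table II gives the result.

| $B$ on day 21 | $\gamma_1$ | $\bar G$ | Largest $\Lambda$ (cm$^{-1}$) |
|---|---|---|---|
| 40 mG (near equipartition) | 71 | 0.071 | $1.3\times10^{31}$ |
| 20 mG | 100 | 0.047 | $4.0\times10^{31}$ |
| **10 mG (fiducial)** | 142 | 0.021 | $1.8\times10^{32}$ |
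| 5 mG | 200 | 0.0065 | $1.2\times10^{33}$ |

*Table II. Radio limit as a function of the post-shock field.*

The pairs cannot hide by absorbing their own radiation. Even at the X-ray limit (13), their fiducial brightness temperature is below 1 MeV, while the emitting particles have energies above 50 MeV.

Inserting the fiducial limit in Eq. (3), and restoring the attenuation $e^{-2R/l_0}$, gives our main result:

$$
\boxed{\,g_{ap}\,g_{ae}\lesssim3.6\times10^{-27}\left(\frac{30\ {\rm MeV}}{m_a}\right)e^{R/l_0}\,} \tag{26}
$$

We apply it for $l_0\gtrsim R=5.4\times10^{15}$ cm. In terms of the total yield it reads

$$
N\lesssim1.24\times10^{32}\,(l_0/{\rm cm})\,e^{2R/l_0}. \tag{27}
$$

This is strongest at $l_0=2R$, where $N\lesssim3.6\times10^{48}$ and $g_{ap}\lesssim8\times10^{-14}$.

### C. Comparison with earlier bounds

*Galactic positrons.* The limit $N\lesssim1.6\times10^{52}$ [4] is weaker than Eq. (27) for $l_0\lesssim10^{20}$ cm, by up to a factor of 4000. Each factor of ten gained from continuum data [6,7] lowers this crossover length by ten. Such analyses cannot approach our strongest limit, however. At $N=4\times10^{48}$, two SNe per century inject only $4\times10^{35}$ erg/s, whereas the Galactic MeV continuum is of order $10^{38}$ erg/s.

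*Circumstellar heating.* Ref. [12] limits the energy deposited within $r_{\rm ph}\simeq1.4\times10^{14}$ cm of SN 2023ixf to $2.7\times10^{44}$ erg. For ALPs this energy is at most $\Lambda\bar Er_{\rm ph}$, so we infer

$$
\Lambda\lesssim1.7\times10^{34}\ {\rm cm^{-1}}. \tag{28}
$$

This translation favours the earlier bound, since it assumes complete deposition and omits the dust-destruction condition of Ref. [12]. Our X-ray limit is 10 times stronger, and our radio limit about 100 times stronger.

*Prompt gamma rays.* The 25–100 MeV fluence from SN 1987A was below $1.78\ {\rm cm^{-2}}$ in $\Delta t=223$ s [27]. A photon carrying a fraction $y$ of the ALP energy is delayed by $m_a/2yE$ times the proper decay time. The number of photons in the time window is thus at most $2Y\Lambda c\Delta t\langle E^2\rangle/m_a^2$. Here $\langle E^2\rangle=7.0\,T_*^2$, and $Y\sim(\alpha/\pi)\ln(m_a^2/m_e^2)\sim10^{-2}$ is the $y$-weighted photon yield. We estimate a sensitivity $\Lambda\sim5\times10^{35}(m_a/30\ {\rm MeV})^2\,{\rm cm^{-1}}$. This is weaker than the radio limit throughout our mass range.

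Table III compares the limits on the proton coupling.

| $g_{ae}$ | $l_0$ (cm) | 511 keV [4] | SN 2023ixf, Eq. (28) | This work, Eq. (26) |
|---|---|---|---|---|
| $10^{-13}$ | $5.7\times10^{15}$ | $5.4\times10^{-12}$ | $3.5\times10^{-13}$ | $9\times10^{-14}$ |
| $3\times10^{-14}$ | $6.3\times10^{16}$ | $5.4\times10^{-12}$ | $1.2\times10^{-12}$ | $1.3\times10^{-13}$ |
| $10^{-14}$ | $5.7\times10^{17}$ | $5.4\times10^{-12}$ | $3.5\times10^{-12}$ | $3.6\times10^{-13}$ |
| $3\times10^{-15}$ | $6.3\times10^{18}$ | $5.4\times10^{-12}$ | $1.2\times10^{-11}$ | $1.2\times10^{-12}$ |
| $10^{-15}$ | $5.7\times10^{19}$ | $5.4\times10^{-12}$ | $3.5\times10^{-11}$ | $3.6\times10^{-12}$ |

*Table III. Upper limits on $g_{ap}$ for $m_a=30$ MeV, all based on Eq. (1). For other masses, multiply the first column by $30\ {\rm MeV}/m_a$.*

## IV. Discussion and Conclusions

Pairs from ALP decays remain in the magnetized wind of a SN progenitor, where the explosion makes them radiate. For SN 1987A this leads to Eq. (26). It strengthens the limit of Ref. [4] on $g_{ap}$ by up to a factor of about 65. It improves on the combination of that limit and the SN 2023ixf bound by up to a factor of 10.

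The gain covers $7\times10^{-16}\lesssim g_{ae}\,(m_a/30\ {\rm MeV})\lesssim10^{-13}$. We claim no improvement outside this interval. Galactic positrons remain the better probe at longer decay lengths, and circumstellar heating at much shorter ones.

Both of our bounds assume a weakly magnetized, rotating progenitor and modest collective energy losses. The radio bound also depends on the post-shock field. The X-ray bound does not, but it rests on our adopted early sensitivity of *Ginga*.

Neither bound requires $e^+e^-$ to be the dominant decay channel, because $\Lambda$ depends only on the partial width. Other channels merely shorten the decay length in the attenuation factor. The argument also carries over to dark photons and sterile neutrinos once Eq. (4) is replaced by their spectra.

We have used one radio epoch and a lower bound on the emission. A fit to the full radio light curve should improve the result, and the archival *Ginga* data could turn Eq. (13) into a statistical limit.

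## Appendix: Uncertainties of the radio bound

We vary one ingredient at a time. The fiducial limit is $\Lambda\lesssim1.8\times10^{32}\,{\rm cm^{-1}}$, to be compared with $1.7\times10^{34}\,{\rm cm^{-1}}$ in Eq. (28).

*Magnetic field.* This is the largest uncertainty. The field inferred from the shock speed scales as $R_p^4$, so the 10 mG floor is uncertain by at least a factor of two. At 5 mG the limit is still 14 times stronger than Eq. (28). At 2.5 mG the radio advantage disappears and only Eq. (13) remains.

The turnover was originally attributed to free-free absorption in a wind about 100 times denser [28]. Equation (16) would then not apply. In such a wind, however, 10 mG requires only about $10^{-5}$ of the post-shock energy to be magnetic. If only a fraction $f$ of the pairs occupies the magnetized region, the limit weakens by $1/f$.

*Radio flux.* The limit is linear in $F_\nu$. If we use only the fact that the prompt flux never exceeded its peak of 0.14 Jy, we obtain $8\times10^{32}\,{\rm cm^{-1}}$. This is still 20 times stronger than Eq. (28).

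*Collective losses.* Suppose every lepton loses 30% of its energy at injection. Its threshold becomes $\sqrt2\,(s/\gamma-w)^{-1}$, which does not exceed $\gamma_{\rm th}(\sqrt2\gamma)$. Equation (22) then gives $\bar G\ge0.0065$ at 10 mG, and the limit becomes $6\times10^{32}\,{\rm cm^{-1}}$.

*SN model.* The coldest model of Ref. [4] has an $11.2\,M_\odot$ progenitor and $T_*=22.7$ MeV. Its softer spectrum acts like the 30% loss above, and it gives a $\Lambda$ that is 4.7 times smaller at fixed couplings. Equation (26) then weakens by a factor of about 4. The earlier limits in Table III weaken by a factor of 2.4 in the same model, so most of the improvement survives. The $18\,M_\odot$ model is the one closer to the progenitor of SN 1987A.
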